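\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[The continuous resonant equation with infinite energy]
{GLOBAL SOLUTIONS OF THE CONTINUOUS RESONANT EQUATION WITH INFINITE MASS AND INFINITE ENERGY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The global Cauchy problem for the continuous resonant equation on $\R^2$ is reduced to a weighted inequality for sequences on $\Z$.
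Global existence and uniqueness follow for all data whose Hamiltonian diverges more slowly than the square of a logarithm.
In particular, the equation is globally well-posed for arbitrarily large data bounded by a multiple of the Rayleigh--Jeans profile $|\xi|^{-1}$.
The Lorentz spaces and the power weighted $L^\infty$ spaces in which it is globally well-posed are determined.
\end{abstract}

\maketitle

\section{Introduction}
The continuous resonant equation was derived by Faou, Germain and Hani \cite{FGH} as the weakly nonlinear, large box limit of the cubic Schr\"odinger equation in two dimensions. It has since appeared in several other problems. We refer to \cite{GHT1,HT} for its role in the presence of a harmonic trap, to \cite{FMS} for strong magnetic fields, to \cite{GGT} for the lowest Landau level equation, which it contains, and to \cite{Fennell} for its quintic counterpart on the line.

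The unknown is a complex function $g(t,\xi)$ on $\R\times\R^2$. Up to a normalization of time, the equation is
\begin{equation}\label{CR}
i\partial_tg=\cT(g,g,g),
\end{equation}
where, with $z^\perp$ denoting the rotation of $z$ by a right angle,
\begin{equation}\label{T}
\cT(g_1,g_2,g_3)(\xi)=\frac12\int_{\R}\int_{\R^2}
g_1(\xi+z)\overline{g_2(\xi+z+\lambda z^\perp)}\,g_3(\xi+\lambda z^\perp)\,dz\,d\lambda .
\end{equation}

Write $\mathscr S$ for the Schwartz class, $\mathscr S'$ for its dual, and $\langle f,h\rangle=\int f\bar h$. The extension operator for the paraboloid is
\[
Eg(s,x)=\int_{\R^n}e^{2\pi i(x\cdot\xi-s|\xi|^2)}g(\xi)\,d\xi,\qquad (s,x)\in\R^{1+n}.
\]
Its adjoint $E^*$ maps $\mathscr S(\R^{1+n})$ onto $\mathscr S(\R^n)$, so $E$ is defined and injective on $\mathscr S'(\R^n)$. We fix the notation
\[
q=\frac{2(n+2)}{n},\qquad \kappa=\frac{q}{q-2}=\frac{n+2}{2},\qquad \cN(U)=|U|^{q-2}U,
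\]
and consider, in any dimension $n\geq1$, the equation
\begin{equation}\label{CRn}
i\partial_tg=E^*\cN(Eg).
\end{equation}
When $n=2$ we have $q=4$, $\kappa=2$ and $E^*\cN(Eg)=\cT(g,g,g)$ for $g\in L^2$ (see \cite{FGH}), so that \eqref{CRn} is \eqref{CR}.

Equation \eqref{CRn} conserves the mass $\|g\|_{L^2}^2$ and the Hamiltonian, or energy, $\|Eg\|_{L^q}^q$. By the Strichartz inequality \cite{Strichartz}
\begin{equation}\label{Str}
\|Eg\|_{L^q(\R^{1+n})}\leq C\|g\|_{L^2(\R^n)},
\end{equation}
solutions of finite mass are global. However, the spectra considered in wave turbulence are power laws, and these have infinite mass. The basic example for \eqref{CR} is the stationary wave with profile $|\xi|^{-1}$ found in \cite{FGH}, which corresponds to the Rayleigh--Jeans spectrum. Every dyadic annulus carries the same amount of its mass, and by scaling its energy is infinite as well.

Let us recall what is known beyond finite mass. In \cite{FGH}, equation \eqref{CR} is shown to be locally well-posed in several weighted spaces. Among them is the scale invariant space of functions with $|g(\xi)|\leq C|\xi|^{-1}$, but the global theory there requires $g\in L^2$. On the lowest Landau level, G\'erard, Germain and Thomann \cite{GGT} obtain global solutions of infinite mass, provided that the energy is finite. Almost sure results for Gaussian data adapted to the Hermite basis are proved in \cite{GHT2}. To our knowledge, the following question has not been answered: does every datum with $|g_0(\xi)|\leq C|\xi|^{-1}$ produce a global solution? Neither conservation law is available for such data. Smallness does not help either, since multiplying the datum by a positive constant only rescales the solution and the time.

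We answer this question affirmatively. The class that we treat is considerably larger, and is defined by the rate at which the energy diverges.

\begin{definition}\label{classes}
For a measurable function $U:\R^{1+n}\to\mathbb C$ and $R\geq1$, put
\[
H_R(U)=\int_{\{2^{-R}<|U|\leq2^R\}}|U|^q,\qquad [U]=\sup_{R\geq1}R^{-\kappa}H_R(U).
\]
The class $\cY$ consists of all $g\in\mathscr S'(\R^n)$ such that $Eg$ is a locally integrable function and
\[
H_R(Eg)=o(R^\kappa)\qquad\text{as }R\to\infty .
\]
The space $\cX$ consists of all $g\in\mathscr S'(\R^n)$ such that $Eg$ belongs to the weak Lebesgue space $L^{q,\infty}(\R^{1+n})$, and $\|g\|_{\cX}=\|Eg\|_{L^{q,\infty}}$.
\end{definition}

For $g\in\cX$ one has $H_R(Eg)=O(R)$, and hence $\cX\subset\cY$. The space $\cX$ was used by Cazenave, Vega and Vilela \cite{CVV} in the small data theory of the nonlinear Schr\"odinger equation.

\begin{definition}\label{solution}
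Let $I$ be an interval containing $0$. A map $g:I\to\mathscr S'(\R^n)$ is a \emph{solution} of \eqref{CRn} if $Eg\in C(I;L^1_{\rm loc})$, if $[Eg(t)]$ is bounded on compact subsets of $I$, and if
\begin{equation}\label{weak}
\langle g(t),\varphi\rangle=\langle g(0),\varphi\rangle-i\int_0^t\langle\cN(Eg(\tau)),E\varphi\rangle\,d\tau
\end{equation}
for all $t\in I$ and $\varphi\in\mathscr S(\R^n)$.
\end{definition}

The convergence of the integral in \eqref{weak} is checked in Section 2. Our first two theorems hold in every dimension.

\begin{theorem}[Global existence and uniqueness]\label{main1}
For every $g_0\in\cY$, equation \eqref{CRn} has exactly one solution $g$ on $\R$ with $g(0)=g_0$. It satisfies $g(t)\in\cY$ for all $t$.
\end{theorem}

\begin{theorem}[Polynomial bound]\label{main2}
Let $g_0\in\cX$ and $A=\|g_0\|_{\cX}$. Then the solution belongs to $C^1(\R;\cX)$, and
\begin{equation}\label{growth}
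\|g(t)\|_{\cX}\leq C_nA\,(1+A^{q-2}|t|)^{1/2},\qquad t\in\R.
\end{equation}
For each $t$, the map $g_0\mapsto g(t)$ is Lipschitz on bounded subsets of $\cX$.
\end{theorem}

For the third theorem, let $n=2$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Besides the Lorentz spaces $L^{p,r}$, we use the weighted spaces with norms
\[
\|g\|_{\dot L^\infty_\sigma}=\big\||\xi|^\sigma g\big\|_{L^\infty},\qquad
\|g\|_{L^\infty_\sigma}=\big\|\langle\xi\rangle^\sigma g\big\|_{L^\infty}.
\]
We call \eqref{CR} \emph{globally well-posed} in such a space $X$ if \eqref{T} defines a bounded map $X\times X\times X\to X$, and if the resulting differential equation in $X$ has a solution in $C^1(\R;X)$ for every datum.

\begin{theorem}[Characterization of global well-posedness]\label{main3}
Let $n=2$, $\sigma\in\R$, $1<p<\infty$ and $1\leq r\leq\infty$. Equation \eqref{CR} is globally well-posed
\begin{enumerate}
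\item in $\dot L^\infty_\sigma$ if and only if $\sigma=1$;
\item in $L^\infty_\sigma$ if and only if $\sigma\geq1$;
\item in $L^{p,r}$ if and only if $p=2$.
\end{enumerate}
Moreover, if $A=\|g_0\|_{L^{2,\infty}}$, then $\|g(t)\|_{L^{2,\infty}}\leq CA(1+A^2|t|)^{5/2}$.
\end{theorem}

The necessity in Theorem \ref{main3} is a matter of scaling. The substance is the global existence in the cases $\sigma=1$ and $r>2$, where the mass may be infinite.

The proofs rest on two reductions. In Section 2 we pass from $g$ to $U=Eg$ and regard the equation for $U$ as an evolution of arbitrary functions on $\R^{1+n}$. The energy is still conserved in this larger setting, and the data can now be truncated according to their size. In Section 3 we split $U$ into dyadic level sets. The exchange of energy between two levels decays exponentially with their distance, and the a priori bound becomes an inequality for a sequence on $\Z$. Theorems \ref{main1} and \ref{main2} are proved at the end of that section, where we also compare the argument with earlier ones. Section 4 contains the proof of Theorem \ref{main3}, together with applications to logarithmically growing, random and self-similar data.

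We write $X\lesssim Y$ when $X\leq CY$ with a constant depending only on the dimension and on fixed exponents, and $X\sim Y$ when $X\lesssim Y\lesssim X$. Any further dependence is shown by a subscript. The norm of $L^p$ is $\|\cdot\|_p$, and $p'$ is the conjugate exponent.

\section{First reduction}
Let $S(s)$ be the Fourier multiplier with symbol $e^{-2\pi is|\xi|^2}$. It is unitary on $L^2$, and its norm from $L^1$ to $L^\infty$ is $O(|s|^{-n/2})$. Consequently $E$ maps $\mathscr S$ continuously into $L^\rho(\R^{1+n})$ whenever $\rho>2(n+1)/n$. By duality, $E^*$ and
\[
\Pi=EE^*
\]
are continuous from $L^r$ to $\mathscr S'$ whenever $r'>2(n+1)/n$. By \eqref{Str}, $\Pi$ maps $L^{q'}$ to $L^q$, and
\begin{equation}\label{sym}
\langle\Pi F,G\rangle=\langle E^*F,E^*G\rangle=\overline{\langle\Pi G,F\rangle},\qquad F,G\in L^{q'}.
\end{equation}

We also need estimates away from the line of duality. They are known (see Kato \cite{Kato} and \cite{CVV}). We include a short proof by the bilinear method of Keel and Tao \cite{KT}.

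\begin{lemma}[\textbf{Off-diagonal Strichartz estimates}]\label{off}
Let $\gamma=\frac1{q(n+1)}$ and $|\theta|<\gamma$. If $\frac1r=\frac1{q'}+\theta$ and $\frac1\rho=\frac1q+\theta$, then $\Pi$ is bounded from $L^r$ to $L^\rho$.
\end{lemma}
\begin{proof}
For bounded $F,G$ with compact support,
\[
\langle\Pi F,G\rangle=\iint\langle S(s-s')F(s'),G(s)\rangle\,ds\,ds'.
\]
Take a Whitney decomposition of $\{s\neq s'\}$ into dyadic squares $I\times J$ with $|I|=|J|\sim\operatorname{dist}(I,J)$. Let $\Lambda_l$ be the contribution of the squares of side $2^l$. The dispersive estimate gives
\[
|\Lambda_l|\lesssim2^{-ln/2}\|F\|_1\|G\|_1 .
\]
A single square contributes $\langle E^*(\one_JF),E^*(\one_IG)\rangle$, which is $O(2^{l/2}\|\one_JF\|_{q'}\|\one_IG\|_2)$ by \eqref{Str} and unitarity. Each interval occurs in a bounded number of squares, and $q'\leq2$. Hence
\[
|\Lambda_l|\lesssim2^{l/2}\|F\|_{q'}\|G\|_2 .
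\]
Suppose that $|F|\leq\one_D$ and $|G|\leq\one_{D'}$. Summing the smaller of the two bounds over $l\in\Z$, we get
\[
|\langle\Pi F,G\rangle|\lesssim(|D||D'|)^{\frac1{n+1}}\big(|D|^{\frac1{q'}}|D'|^{\frac12}\big)^{\frac n{n+1}}
=|D|^{\frac1{q'}+\gamma}|D'|^{\frac1{q'}-\gamma}.
\]
By continuity on $L^{q'}$ this holds for all sets of finite measure, and by \eqref{sym} it also holds with $-\gamma$ in place of $\gamma$. These are the restricted weak type estimates at $\theta=\pm\gamma$. Since $r<\rho$, the Marcinkiewicz theorem \cite{BL} gives the assertion.
\end{proof}

From now on $\theta=\gamma/2$ and $\beta=q\theta=\frac1{2(n+1)}$. We set
\[
\frac1{\rho_\pm}=\frac1q\pm\theta,\qquad\frac1{r_\pm}=\frac1{q'}\pm\theta,\qquad
Z=L^{\rho_+}+L^{\rho_-},\qquad W=L^{r_+}+L^{r_-}.
\]
Then $\Pi:W\to Z$ and $E^*:W\to\mathscr S'$ are continuous. We will use the relations
\begin{equation}\label{rel}
\rho_+'=r_-,\qquad\frac1{r_\pm}=\frac1{\rho_\pm}+\frac1\kappa,\qquad\frac1{r_+}+\frac1{r_-}=1+\frac1\kappa .
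\end{equation}

To a measurable function $U$ we attach the sets and the sequence
\[
\Omega_j=\{2^j<|U|\leq2^{j+1}\},\qquad h_j=h_j(U)=\int_{\Omega_j}|U|^q,\qquad j\in\Z .
\]
Note that $\sup_jh_j\sim\|U\|_{L^{q,\infty}}^q$ and $h_j\leq[U](1+|j|)^\kappa$. Since $|\Omega_j|\leq2^{-jq}h_j$, we have
\begin{equation}\label{pieces}
\|U\one_{\Omega_j}\|_{\rho_\pm}\lesssim2^{\mp\beta j}h_j^{1/\rho_\pm},\qquad
\|\cN(U)\one_{\Omega_j}\|_{r_\pm}\lesssim2^{\mp\beta j}h_j^{1/r_\pm}.
\end{equation}
Use the upper sign for $j\geq0$ and the lower sign for $j<0$. If $[U]\leq K$, it follows that
\begin{equation}\label{tails}
\sum_{|j|\geq R}\big(\|U\one_{\Omega_j}\|_Z+\|\cN(U)\one_{\Omega_j}\|_W\big)\lesssim_K2^{-\beta R/2},\qquad R\geq0 .
\end{equation}
In particular $\|U\|_Z+\|\cN(U)\|_W\lesssim_K1$.

\begin{lemma}[\textbf{Log-Lipschitz estimate}]\label{loglip}
Suppose $[U],[V]\leq K$. Then, for every integer $R\geq1$,
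\[
\|\cN(U)-\cN(V)\|_W\lesssim_KR\,\|U-V\|_Z+2^{-\beta R/2}.
\]
In particular, $\cN$ is continuous from $\{U\in Z:[U]\leq K\}$ to $W$.
\end{lemma}
\begin{proof}
Let $M=\max\{|U|,|V|\}$. Then $H_R(M)\leq H_R(U)+H_R(V)$, so $[M]\leq2K$. Put $D=\{2^{-R}<M\leq2^R\}$. On $D$ we use $|\cN(U)-\cN(V)|\lesssim M^{q-2}|U-V|$, together with
\[
\|M^{q-2}\one_D\|_\kappa=H_R(M)^{1/\kappa}\leq(2K)^{1/\kappa}R .
\]
By \eqref{rel} and H\"older's inequality, this part is $O_K(R\|U-V\|_Z)$ in $W$. Outside $D$ we use $|\cN(U)-\cN(V)|\leq2\cN(M)$ and apply \eqref{tails} to $M$.
\end{proof}

Applying $E$ to \eqref{CRn} leads to the equation
\begin{equation}\label{lift}
U(t)=U(0)-i\int_0^t\Pi\,\cN(U(\tau))\,d\tau .
\end{equation}
By a solution of \eqref{lift} on $I$ we mean a function $U\in C(I;Z)$ that satisfies it and for which $[U(t)]$ is bounded on compact subsets of $I$. We do not require $U(t)$ to lie in the range of $E$.

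\begin{proposition}[\textbf{First reduction, equivalence}]\label{equiv}
If $g$ is a solution of \eqref{CRn}, then $Eg$ is a solution of \eqref{lift}. Conversely, if $U$ is a solution of \eqref{lift} with $U(0)=Eg_0$, then there is exactly one solution $g$ of \eqref{CRn} with $g(0)=g_0$ and $Eg=U$.
\end{proposition}
\begin{proof}
Let $g$ be a solution and $U=Eg$. By \eqref{tails}, $\cN(U(t))$ is locally bounded in $W$. It is strongly measurable in $t$, being the pointwise limit as $k\to\infty$ of the continuous $W$-valued maps
\[
t\longmapsto\one_{\{|(s,x)|\leq k\}}\,(1-|U(t)|/k)_+\,\cN(U(t)).
\]
Thus the integral in \eqref{weak} converges, and \eqref{weak} says that
\begin{equation}\label{recover}
g(t)=g(0)-iE^*\int_0^t\cN(U(\tau))\,d\tau .
\end{equation}
Applying $E$ gives \eqref{lift}, which shows that $U\in C(I;Z)$.

For the converse, $g$ has to be given by \eqref{recover}. With this definition, \eqref{lift} yields $Eg=U$, and \eqref{weak} follows.
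\end{proof}

The next argument is modelled on the uniqueness proof of Yudovich \cite{Yudovich} for the Euler equation.

\begin{proposition}[\textbf{First reduction, stability}]\label{stab}
Let $U,V$ solve \eqref{lift} on an interval $I\subset[-T,T]$, with $[U(t)],[V(t)]\leq K$ on $I$. Then there is $\alpha=\alpha(n,K,T)>0$ such that
\[
\sup_{t\in I}\|U(t)-V(t)\|_Z\lesssim_{K,T}\|U(0)-V(0)\|_Z^\alpha .
\]
\end{proposition}
\begin{proof}
Let $\delta(t)=\|U(t)-V(t)\|_Z$, so that $\delta\lesssim_K1$. Lemma \ref{loglip} and Gronwall's inequality give
\[
\delta(t)\leq e^{C_KR|t|}\big(\delta(0)+C_K|t|\,2^{-\beta R/2}\big)
\]
for every integer $R\geq1$. If $|t|\leq\beta/(8C_K)$, then
\[
\delta(t)\lesssim2^{\beta R/4}\delta(0)+2^{-\beta R/4}.
\]
Taking the infimum over $R$, we find $\delta(t)\lesssim_K\delta(0)^{1/2}$. Finitely many such steps cover $I$.
\end{proof}

\begin{proposition}[\textbf{First reduction, finite energy}]\label{finite}
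For every $U_0\in L^q(\R^{1+n})$, equation \eqref{lift} has a solution $U\in C^1(\R;L^q)$ with $U(0)=U_0$, and $\|U(t)\|_q=\|U_0\|_q$.
\end{proposition}
\begin{proof}
The map $\Pi\cN$ is Lipschitz on bounded subsets of $L^q$, so there is a local solution. By \eqref{sym},
\[
\frac d{dt}\|U\|_q^q=q\operatorname{Im}\langle\Pi\cN(U),\cN(U)\rangle=0 .
\]
Hence the solution is global.
\end{proof}

\section{Second reduction}
We now look for a bound on the solutions of Proposition \ref{finite} that does not involve their total energy. For this purpose the energy is localized, not in space or in frequency, but in the variable $\log_2|U|$.

For $m\in\Z$ and $R\geq1$, let $\phi_{m,R}(y)=e^{-|y-m|/R}$, and define
\[
\Psi_{m,R}(a)=\int_0^aq\,b^{q-1}\phi_{m,R}(\log_2b)\,db,\qquad
\cE_{m,R}(U)=\int_{\R^{1+n}}\Psi_{m,R}(|U|).
\]
The quantity that we shall propagate is
\[
\cB_{m,R_0}(U)=\sup_{R\geq R_0}R^{-\kappa}\cE_{m,R}(U).
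\]
It is increasing in $|U|$. By Fatou's lemma it is lower semicontinuous under almost everywhere convergence, and therefore under convergence in $Z$.

\begin{lemma}\label{compare}
Uniformly in $m\in\Z$ and $R\geq1$,
\begin{equation}\label{disc}
\cE_{m,R}(U)\sim\sum_{j\in\Z}\phi_{m,R}(j)\,h_j(U).
\end{equation}
Moreover, for $R_0\geq1$,
\begin{equation}\label{BH}
\cB_{0,R_0}(U)\sim\sup_{R\geq R_0}R^{-\kappa}H_R(U),\qquad [U]\lesssim R_0^\kappa\,\cB_{0,R_0}(U).
\end{equation}
\end{lemma}
\begin{proof}
We have
\[
\Psi_{m,R}(a)=a^q\int_0^1q\,u^{q-1}\phi_{m,R}(\log_2a+\log_2u)\,du .
\]
For $0<u\leq1$, the ratio $\phi_{m,R}(y+\log_2u)/\phi_{m,R}(y)$ lies between $u^2$ and $u^{-2}$. As $q>2$, this gives $\Psi_{m,R}(a)\sim a^q\phi_{m,R}(\log_2a)$, and \eqref{disc} follows. The same comparison shows that
\[
H_R(U)\lesssim\cE_{0,R}(U)\lesssim\sum_{l\geq1}e^{-l}H_{lR}(U),
\]
which implies the first relation in \eqref{BH}. The second one follows because $H_R$ increases with $R$.
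\end{proof}

Put $R_*=4/\beta$. The gain of $1/R$ in the following estimate is the main point of the paper.

\begin{proposition}[\textbf{Second reduction, energy flux}]\label{flux}
Let $U\in C^1(\R;L^q)$ solve \eqref{lift}. For all $m\in\Z$ and $R\geq R_*$,
\begin{equation}\label{fluxineq}
\Big|\frac d{dt}\cE_{m,R}(U(t))\Big|\lesssim\frac1R\sum_{j\in\Z}\phi_{m,R}(j)\,h_j(U(t))^{1+1/\kappa}.
\end{equation}
\end{proposition}
\begin{proof}
Write $\phi=\phi_{m,R}$. The function $z\mapsto\Psi_{m,R}(|z|)$ is $C^1$ on $\mathbb C$, with gradient bounded by $q|z|^{q-1}$. Thus $\cE_{m,R}$ is a $C^1$ functional on $L^q$, and
\[
\frac d{dt}\cE_{m,R}(U)=q\operatorname{Im}\langle\Pi F,wF\rangle,\qquad F=\cN(U),\quad w=\phi(\log_2|U|),
\]
where $w=0$ on $\{U=0\}$. Fix $t$ and let $F_j=F\one_{\Omega_j}$. Then $F=\sum_jF_j$ and $wF=\sum_jwF_j$ in $L^{q'}$.

We first estimate the interaction of two levels. Let $|G|\leq|F_k|$. If $j\geq k$, then Lemma \ref{off}, \eqref{rel} and \eqref{pieces} give
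\[
|\langle\Pi F_j,G\rangle|\lesssim\|F_j\|_{r_+}\|F_k\|_{r_-}\lesssim2^{-\beta(j-k)}h_j^{1/r_+}h_k^{1/r_-}.
\]
If $j<k$, we exchange $r_+$ and $r_-$. In both cases,
\begin{equation}\label{orth}
|\langle\Pi F_j,G\rangle|\lesssim2^{-\beta|j-k|}\big(h_j^{1+1/\kappa}+h_k^{1+1/\kappa}\big).
\end{equation}
Since $\sum_jh_j<\infty$, all the double series below converge absolutely.

Next we write $wF_k=\phi(k)F_k+G_k$, where $|G_k|\lesssim R^{-1}\phi(k)|F_k|$. By \eqref{sym}, the matrix $\operatorname{Im}\langle\Pi F_j,F_k\rangle$ is antisymmetric. Therefore
\[
\operatorname{Im}\langle\Pi F,wF\rangle
=\frac12\sum_{j,k}\big(\phi(k)-\phi(j)\big)\operatorname{Im}\langle\Pi F_j,F_k\rangle
+\sum_{j,k}\operatorname{Im}\langle\Pi F_j,G_k\rangle .
\]
The weight satisfies
\[
|\phi(k)-\phi(j)|+\frac{\phi(k)}R\leq\frac{1+|j-k|}R\,e^{|j-k|/R}\min\{\phi(j),\phi(k)\}.
\]
Combining this with \eqref{orth}, we arrive at
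\[
|\operatorname{Im}\langle\Pi F,wF\rangle|
\lesssim\frac1R\Big(\sum_{l\in\Z}(1+|l|)\,e^{|l|/R}\,2^{-\beta|l|}\Big)\sum_{j\in\Z}\phi(j)h_j^{1+1/\kappa}.
\]
The sum over $l$ is bounded uniformly for $R\geq4/\beta$.
\end{proof}

\begin{proposition}[\textbf{Second reduction, a priori bound}]\label{apriori}
There is $c=c(n)>0$ with the following property. If $U\in C^1(\R;L^q)$ solves \eqref{lift}, $m\in\Z$ and $R_0\geq R_*$, then
\begin{equation}\label{double}
\cB_{m,R_0}(U(t))\leq2\,\cB_{m,R_0}(U(0))\quad\text{whenever}\quad|t|\,\cB_{m,R_0}(U(0))^{1/\kappa}\leq c .
\end{equation}
\end{proposition}
\begin{proof}
Let $B(t)=\cB_{m,R_0}(U(t))$. By \eqref{fluxineq} and the conservation of $\sum_jh_j$, the functions $R^{-\kappa}\cE_{m,R}(U(t))$ are uniformly bounded and uniformly Lipschitz in $t$. Hence $B$ is finite and continuous.

Fix $R\geq R_0$. Applying \eqref{disc} with the radius $R+|j-m|$, we obtain
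\[
h_j^{1/\kappa}\lesssim B^{1/\kappa}\,(R+|j-m|).
\]
The right side of \eqref{fluxineq} is therefore at most a constant times
\[
B^{1/\kappa}\sum_j\Big(1+\frac{|j-m|}R\Big)\phi_{m,R}(j)h_j
\lesssim B^{1/\kappa}\sum_j\phi_{m,2R}(j)h_j\lesssim B^{1+1/\kappa}R^\kappa .
\]
Integrate in time, divide by $R^\kappa$ and take the supremum over $R\geq R_0$. This gives
\[
B(t)\leq B(0)+C_0\Big|\int_0^tB(\tau)^{1+1/\kappa}\,d\tau\Big|
\]
with $C_0=C_0(n)$. If $B(0)=0$, then $U=0$. Otherwise a continuity argument proves \eqref{double} with $c=1/(8C_0)$.
\end{proof}

With both reductions in hand, we turn to the first two theorems.

\begin{proof}[\textbf{Proof of Theorem \ref{main1}}]
Uniqueness follows from Propositions \ref{equiv} and \ref{stab}. For existence, let $U_0=Eg_0$ and
\[
U_0^{(l)}=U_0\one_{\{2^{-l}<|U_0|\leq2^l\}},\qquad l\geq1 .
\]
Then $U_0^{(l)}\in L^q$, and $U_0^{(l)}\to U_0$ in $Z$ by \eqref{tails}. Let $U^{(l)}$ be the corresponding solutions from Proposition \ref{finite}.

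Fix $T>0$. Since $g_0\in\cY$, \eqref{BH} shows that $\cB_{0,R_0}(U_0)\to0$ as $R_0\to\infty$. Choose $R_0\geq R_*$ with $T\,\cB_{0,R_0}(U_0)^{1/\kappa}\leq c$. As $|U_0^{(l)}|\leq|U_0|$, Proposition \ref{apriori} gives
\[
\cB_{0,R_0}(U^{(l)}(t))\leq2\,\cB_{0,R_0}(U_0),\qquad|t|\leq T,\quad l\geq1 .
\]
By \eqref{BH}, $[U^{(l)}(t)]$ is bounded uniformly in $l$ and in $|t|\leq T$. By Proposition \ref{stab}, $U^{(l)}$ is a Cauchy sequence in $C([-T,T];Z)$. Since $T$ is arbitrary, we obtain a limit $U\in C(\R;Z)$.

By monotonicity and lower semicontinuity, $U$ satisfies \eqref{double} for all $m\in\Z$ and $R_0\geq R_*$. In particular $[U(t)]$ is locally bounded, and Lemma \ref{loglip} allows us to pass to the limit in \eqref{lift}. Proposition \ref{equiv} now provides the solution $g$. Finally, for fixed $t$, \eqref{double} shows that $\cB_{0,R_0}(U(t))\to0$ as $R_0\to\infty$. Hence $g(t)\in\cY$.
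\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main2}}]
Let $U=Eg$. We have $h_j(U(0))\lesssim A^q$ for all $j$. Since $\kappa>1$, \eqref{disc} gives
\[
\cB_{m,R_0}(U(0))\lesssim A^qR_0^{1-\kappa}
\]
uniformly in $m$. The power $1/\kappa$ of the right side is $A^{q-2}R_0^{-2/q}$. Thus the condition in \eqref{double} holds for
\[
R_0=C_1(1+A^{q-2}|t|)^{q/2}
\]
if $C_1=C_1(n)$ is large. For every $m\in\Z$ we conclude that
\[
h_m(U(t))\lesssim R_0^\kappa\,\cB_{m,R_0}(U(t))\lesssim A^qR_0 ,
\]
and this is \eqref{growth}.

By Lemma \ref{off} and real interpolation, $\Pi$ maps $L^{q',\infty}$ to $L^{q,\infty}$. So $\Pi\cN$ is Lipschitz on bounded subsets of the normable space $L^{q,\infty}$, and the Picard theorem gives a maximal solution of class $C^1$ in that space. It agrees with $U$ by Proposition \ref{stab}, and it is global by \eqref{growth}. The Lipschitz dependence follows from \eqref{growth} and Gronwall's inequality.
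\end{proof}

\begin{remark}
Slowly varying weights in a conservation law are a classical tool for systems of infinite extent, going back to Lanford, Lebowitz and Lieb \cite{LLL} and to Fritz and Dobrushin \cite{FD}. Proposition \ref{apriori} is an argument of that type. In those works the weight depends on the position, and the interaction is local in space. Here the kernel of $\Pi$ has modulus $C|s-s'|^{-n/2}$ and does not decay in $x-x'$, so the levels of $|U|$ take the place of the lattice sites. The cancellation in Proposition \ref{flux} is related to the nonlinear commutator estimates of Rochberg and Weiss \cite{RW} and of Iwaniec and Sbordone \cite{IS}. For finite energy, our argument reduces to Proposition \ref{finite}, which is the argument used on the lowest Landau level in \cite{GGT}.
\end{remark}

\section{Applications for concrete classes of data}
In this section $n=2$, so that $q=4$, $\kappa=2$, $\rho_+=24/7$ and $\rho_-=24/5$. Our aim is to replace the conditions on $Eg_0$ by conditions on the size of $g_0$. We use two known estimates.

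\begin{lemma}[See \cite{Tao,TVV}]\label{restr}
If $1\leq p<5/2$, then $E$ is bounded from $L^p(\R^2)$ to $L^{2p'}(\R^3)$.
\end{lemma}

\begin{lemma}[See \cite{OS}]\label{radon}
The Radon transform $\mathcal Rf(\omega,a)=\int_\R f(a\omega+b\omega^\perp)\,db$ is bounded from $L^{3/2}(\R^2)$ to $L^3(S^1\times\R)$.
\end{lemma}

Our first application allows the data to exceed every multiple of $|\xi|^{-1}$. Fix $2<p\leq\infty$, and measure the size of $g_0$ on the dyadic annuli by
\[
a_j=2^{j(1-2/p)}\|g_j\|_p,\qquad g_j=g_0\one_{\{2^j\leq|\xi|<2^{j+1}\}},\qquad j\in\Z .
\]

\begin{corollary}\label{annuli}
Suppose that
\begin{equation}\label{acond}
\sum_{|j|\leq R}a_j^4=o(R^2)\qquad\text{as }R\to\infty .
\end{equation}
Then $g_0\in\cY$, so there is a unique global solution $g$. At each time it is the limit in $\mathscr S'$, as $l\to\infty$, of the finite mass solutions with data $\sum_{|j|\leq l}g_j$. Condition \eqref{acond} holds
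\begin{enumerate}
\item if $|g_0(\xi)|\leq C|\xi|^{-1}(1+|\log|\xi||)^\alpha$ with $\alpha<1/4$;
\item almost surely, if the $a_j$ are identically distributed random variables with $\mathbb Ea_0^2<\infty$. No independence is needed.
\end{enumerate}
\end{corollary}
\begin{proof}
By H\"older's inequality we may decrease $p$, so assume $p<5/2$. Put $\varepsilon=1-2/p$ and $b_k=\sum_j2^{-\varepsilon|j-k|}a_j$. Since $b_k^4\lesssim\sum_j2^{-\varepsilon|j-k|}a_j^4$, the sequence $b_k$ also satisfies \eqref{acond}. We have $\|g_j\|_1\lesssim2^ja_j$, so Lemma \ref{restr} gives
\[
\Big\|E\sum_{j\leq k}g_j\Big\|_\infty\lesssim2^kb_k,\qquad
\Big\|E\sum_{j>k}g_j\Big\|_{2p'}\lesssim2^{-\varepsilon k}b_k .
\]
As $4/(2p')=1+\varepsilon$, the decreasing rearrangement $U^*$ of $U=Eg_0$ satisfies
\begin{equation}\label{rearr}
U^*(2^{-4k})\lesssim2^kb_k,\qquad k\in\Z .
\end{equation}
For large integers $R$ this implies $U^*(2^{8R})\leq2^{-R}$, and therefore
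\[
H_R(U)\leq1+\int_{2^{-4R}}^{2^{8R}}U^*(\tau)^4\,d\tau\lesssim1+\sum_{|k|\leq2R}b_k^4=o(R^2).
\]
Thus $g_0\in\cY$.

The same bounds hold for the truncated data, uniformly in $l$. By \eqref{BH} and \eqref{double}, the corresponding solutions satisfy the hypothesis of Proposition \ref{stab} on each bounded interval, with a constant $K$ independent of $l$. Define $b_k^{(l)}$ like $b_k$, but summing over $|j|>l$ only. Then \eqref{rearr} and dominated convergence give
\[
\Big\|E\sum_{|j|>l}g_j\Big\|_Z\lesssim\sum_k2^{-\beta|k|}b_k^{(l)}\longrightarrow0 .
\]
The convergence of the solutions now follows from Proposition \ref{stab}, Lemma \ref{loglip} and \eqref{recover}.

Assertion (1) is immediate. For (2), note that
\[
\sum_{j\neq0}\mathbb E\min\{1,a_j^4/j^2\}\lesssim\mathbb Ea_0^2<\infty .
\]
Hence $\sum_{j\neq0}a_j^4/j^2<\infty$ almost surely, and Kronecker's lemma gives \eqref{acond}.
\end{proof}

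For discretely self-similar data, the growth in \eqref{growth} does not occur.

\begin{corollary}
Let $g_0\in\cX$ satisfy $\mu g_0(\mu\xi)=e^{i\vartheta}g_0(\xi)$ for some $\mu>1$ and $\vartheta\in\R$. Then $\sup_t\|g(t)\|_{\cX}\lesssim_\mu\|g_0\|_{\cX}$.
\end{corollary}
\begin{proof}
By uniqueness the symmetry persists, so $U=Eg$ satisfies
\[
|U(t)(s,x)|=\mu^{-1}|U(t)(s/\mu^2,x/\mu)|.
\]
It follows that $\eta(t)=\int_{\{a<|U(t)|\leq\mu a\}}|U(t)|^4$ does not depend on $a>0$. Therefore $\|g(t)\|_{\cX}^4\sim_\mu\eta(t)$ and $\cB_{0,R_0}(U(t))\sim_\mu\eta(t)/R_0$. It remains to apply \eqref{double} with $R_0$ large.
\end{proof}

Theorem \ref{main3} will be deduced from the next two lemmas. In each of them, the norm to be propagated occurs only to the first power.

\begin{lemma}[Lorentz spaces]\label{lorentz}
Let $1\leq r\leq\infty$ and $g\in L^{2,r}$. Then $\|g\|_{\cX}\lesssim\|g\|_{L^{2,\infty}}$. The integral defining $\cT(g,g,g)$ converges absolutely almost everywhere and equals $E^*\cN(Eg)$. Moreover,
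\begin{equation}\label{tame1}
\|\cT(g,g,g)\|_{L^{2,r}}\lesssim\|g\|_{\cX}^2\|g\|_{L^{2,r}},\qquad
\|\cT(g,g,g)\|_{L^{2,\infty}}\lesssim\|g\|_{\cX}^3 .
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{restr}, duality and real interpolation, the operators $E:L^{2,r}\to L^{4,r}$ and $E^*:L^{4/3,r}\to L^{2,r}$ are bounded. This gives the first assertion. Together with H\"older's inequality in Lorentz spaces, it also gives \eqref{tame1} with $E^*\cN(Eg)$ in place of $\cT(g,g,g)$.

To identify the two expressions, let $g^{(l)}=g\one_{\{|g|\leq l,\,|\xi|\leq l\}}\in L^2$. By the bound just proved and monotone convergence, $\cT(|g|,|g|,|g|)\in L^{2,\infty}$. By dominated convergence, $\cT(g^{(l)},g^{(l)},g^{(l)})\to\cT(g,g,g)$ in $\mathscr S'$. On the other hand, $g^{(l)}\to g$ in $L^{12/5}+L^{12/7}$, so $Eg^{(l)}\to Eg$ in $Z$ by Lemma \ref{restr}. Since $[Eg^{(l)}]$ is bounded, Lemma \ref{loglip} gives $E^*\cN(Eg^{(l)})\to E^*\cN(Eg)$ in $\mathscr S'$.
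\end{proof}

\begin{lemma}[Power weights]\label{weighted}
If $\sigma=0$ or $\sigma\geq1$, then
\begin{equation}\label{tame2}
\|\cT(|g|,|g|,|g|)\|_{\dot L^\infty_\sigma}\lesssim\|g\|_{L^{2,\infty}}^2\|g\|_{\dot L^\infty_\sigma}.
\end{equation}
\end{lemma}
\begin{proof}
We may assume $g\geq0$. Put $A=\|g\|_{L^{2,\infty}}$. In polar coordinates, for nonnegative functions,
\[
\cT(f_1,f_2,f_3)(\xi)=\frac14\int_{S^1}\int_\R\int_\R f_1(\xi_1)f_2(\xi_2)f_3(\xi_3)\,da\,db\,d\omega ,
\]
where $\xi_1=\xi+a\omega$, $\xi_2=\xi+a\omega+b\omega^\perp$ and $\xi_3=\xi+b\omega^\perp$. This expression is symmetric in $f_1$ and $f_3$.

First take $f_i=\one_{D_i}$. Discarding $f_1$ and $f_3$, we get the bound $O(|D_2|)$. Let $\ell_i(\omega)$ be the length of $D_i\cap(\xi+\R\omega)$. Then
\[
\ell_i(\omega)^2\leq4\int_\R\one_{D_i}(\xi+a\omega)|a|\,da ,
\]
so $\int_{S^1}\ell_i^2\lesssim|D_i|$. Discarding $f_2$ and using the Cauchy--Schwarz inequality, we get the bound $O(|D_1|^{1/2}|D_3|^{1/2})$.

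Now suppose $0\leq f\leq\min\{g,M\}$ for a constant $M$. The layer cake formula and these two bounds give
\begin{equation}\label{unweighted}
\cT(f,g,f)(\xi)\lesssim\int_0^M\!\!\int_0^M\!\!\int_0^\infty
\min\Big\{\frac{A^2}{\lambda_2^2},\frac{A^2}{\lambda_1\lambda_3}\Big\}\,d\lambda_2\,d\lambda_1\,d\lambda_3=8A^2M .
\end{equation}
This proves the case $\sigma=0$.

Let $\sigma\geq1$ and $M=\|g\|_{\dot L^\infty_\sigma}$. By the scaling $g\mapsto\mu g(\mu\,\cdot)$, it is enough to show that $\cT(g,g,g)(\xi)\lesssim A^2M$ when $|\xi|=1$. Write $g=g'+g''$, where $g'$ is the restriction of $g$ to the ball $B(0,1/2)$. By \eqref{unweighted}, $\cT(g'',g,g'')(\xi)\lesssim A^2M$. Since $|\xi_1|^2+|\xi_3|^2=|\xi_2|^2+1$, we have $\cT(g',g,g')(\xi)=0$.

By symmetry, only $\cT(g',g,g'')(\xi)$ remains. On the support of its integrand,
\[
|a|\sim1,\qquad|\xi_3|\gtrsim1+|b|,\qquad|\xi_2|\leq1+|b| .
\]
For dyadic $Y\geq1$, let $g_Y=g\one_{B(0,2Y)}$. By H\"older's inequality and Lemma \ref{radon}, the region $Y\leq1+|b|<2Y$ contributes at most a constant times
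\begin{align*}
MY^{-\sigma}\int_{S^1}\int_{|a|\sim1}g'(\xi+a\omega)\,\mathcal Rg_Y(\omega,\xi\cdot\omega+a)\,da\,d\omega
&\lesssim MY^{-\sigma}\|g'\|_{3/2}\|g_Y\|_{3/2}\\
&\lesssim A^2M\,Y^{1/3-\sigma}.
\end{align*}
The sum over $Y$ converges, and the lemma follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main3}}]
\textbf{Necessity.} Let $\varphi\geq0$ be a nonzero smooth function with compact support in $\R^2\setminus\{0\}$, and put $\varphi_\mu=\varphi(\cdot/\mu)$. Then
\[
\cT(\varphi_\mu,\varphi_\mu,\varphi_\mu)=\mu^2\,\cT(\varphi,\varphi,\varphi)(\cdot/\mu),
\]
and $\cT(\varphi,\varphi,\varphi)$ is positive wherever $\varphi$ is. Boundedness on $\dot L^\infty_\sigma$ requires $\mu^{2+\sigma}\lesssim\mu^{3\sigma}$ for all $\mu>0$, so $\sigma=1$. On $L^\infty_\sigma$ the same inequality is required for $\mu\geq1$, so $\sigma\geq1$. On $L^{p,r}$ we need $\mu^{2+2/p}\lesssim\mu^{6/p}$ for all $\mu>0$, so $p=2$.

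\textbf{Sufficiency.} Let $X$ be $\dot L^\infty_1$, or $L^\infty_\sigma=L^\infty\cap\dot L^\infty_\sigma$ with $\sigma\geq1$, or $L^{2,r}$. In each case $X\subset L^{2,\infty}\subset\cX$. We have $|\cT(g_1,g_2,g_3)|\leq\cT(G,G,G)$ with $G=|g_1|+|g_2|+|g_3|$, so Lemmas \ref{lorentz} and \ref{weighted} show that $\cT$ is bounded on $X$. Hence every $g_0\in X$ has a maximal solution $g\in C^1(I;X)$. By Lemma \ref{lorentz}, it is a solution in the sense of Definition \ref{solution}, and so it coincides on $I$ with the solution of Theorem \ref{main2}.

Let $A=\|g_0\|_{L^{2,\infty}}$. By \eqref{growth} and the second inequality in \eqref{tame1},
\[
\|g(t)\|_{L^{2,\infty}}\lesssim A+A^3|t|(1+A^2|t|)^{3/2}\lesssim A(1+A^2|t|)^{5/2}.
\]
By \eqref{tame1} and \eqref{tame2}, $\|\partial_tg\|_X\lesssim\|g\|_{L^{2,\infty}}^2\|g\|_X$. Gronwall's inequality then bounds $\|g(t)\|_X$ on bounded subsets of $I$, and therefore $I=\R$.
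\end{proof}

\begin{remark}
Theorem \ref{main3} shows that the local solutions of \cite{FGH} in $\dot L^\infty_1$ never blow up. This includes arbitrarily large perturbations, in that space, of the Rayleigh--Jeans wave. We do not know whether the exponent $1/2$ in \eqref{growth} is optimal, nor whether blow-up can occur once the condition $H_R(Eg_0)=o(R^\kappa)$ is dropped.
\end{remark}

\end{document}
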